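\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Deltah}{\widehat{\Delta}}
\newcommand{\pot}{\otimes_\pi}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sdim}{sdim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
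\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

\title[A Lefschetz formula without the UCT]
{A Lefschetz formula for all C*-algebras with Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz formula for every separable $C^*$-algebra with a
Poincar\'e dual in $\KK$-theory, without assuming nuclearity, the K\"unneth
theorem or the UCT. The local cyclic homology of such an algebra is
finite-dimensional and satisfies K\"unneth and universal coefficient formulas,
and the index of an endomorphism against the fundamental classes equals its
graded trace on this homology. It follows that Lefschetz zeta functions are
rational and that $\K$-theory modulo numerical equivalence is finitely
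generated. For high iterates, a version of the formula holds for arbitrary
separable $C^*$-algebras. The main step is to show that the dual fundamental
class always comes from the projective Banach tensor product.
\end{abstract}

\subjclass[2020]{19K35, 46L80, 19D55}

\maketitle

\section{Introduction}

This article proves a Lefschetz formula for an arbitrary separable
$C^*$-algebra $A$ satisfying Poincar\'e duality in $\K$-theory, and an arbitrary
morphism $f\in\KK(A,A)$. Duality provides a second algebra $B$ and fundamental
classes $\Delta\in\KK(A\otimes B,\C)$ and $\Deltah\in\KK(\C,B\otimes A)$. From
these one forms the integer
\begin{equation}\label{eq:index}
\Ind(f):=\bigl\langle(1_B\otimes f)\circ\Deltah,\ \Delta\bigr\rangle,
\end{equation}
which stands for the intersection number of the graph of $f$ with the diagonal.
For a self-map of a closed manifold it counts fixed points with signs. For
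endomorphisms of an orbifold algebra $C_0(X)\rtimes G$ given by covariant pairs,
Echterhoff, Emerson and Kim \cite{EEK} evaluate it as a sum of averaged
characters over the fixed orbits.

A Lefschetz formula has to identify \eqref{eq:index} with a trace on homology.
In \cite{EEK} this is supplied by a theorem of Emerson \cite{Emerson}:
\begin{equation}\label{eq:emerson}
\Ind(f)=\trace_s\bigl(f_*\colon\K_*(A)_\Q\to\K_*(A)_\Q\bigr),
\end{equation}
\emph{provided that $A$ and $B$ satisfy the K\"unneth theorem and the UCT}. Here
$\trace_s$ is the graded trace. The equivariant trace formula of Dell'Ambrogio,
Emerson and Meyer \cite{DEM} is likewise proved within a bootstrap class.

An algebra satisfies the UCT exactly when it is $\KK$-equivalent to a
commutative one \cite{RS}. So the noncommutative Lefschetz formula has been
available only for algebras which are commutative up to $\KK$-equivalence. The
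UCT fails in general \cite{Skandalis}, and for nuclear algebras it is a central
open problem \cite{STW}. Without it, as far as we know, it was not even clear
that a nilpotent $f$ has index zero.

We show that duality alone suffices, if the trace is taken on Puschnigg's local
cyclic homology $\HL_*$, the analogue of de Rham cohomology for $C^*$-algebras.

\begin{theorem}\label{thm:main}
Let $A$ be a separable $C^*$-algebra which has a Poincar\'e dual.
\begin{enumerate}
\item $\HL_*(A)$ is finite-dimensional.
\item For every separable $C^*$-algebra $D$ the natural maps
\begin{gather*}
\HL_*(D)\otimes\HL_*(A)\to\HL_*(D\otimes A),\\
\HL_*(A,D)\to\Hom\bigl(\HL_*(A),\HL_*(D)\bigr)
\end{gather*}
are isomorphisms, where $D\otimes A$ is the minimal $C^*$-tensor product.
\item For every $f\in\KK(A,A)$,
\[
\Ind(f)=\trace_s\bigl(f_*\colon\HL_*(A)\to\HL_*(A)\bigr).
\]
\end{enumerate}
\end{theorem}

Thus $\HL_*$ is a Weil cohomology theory on the algebras with Poincar\'e
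duality. If $A$ satisfies the UCT, then the Chern character
$\K_*(A)\otimes\C\to\HL_*(A)$ is bijective \cite[Chapter 7]{Meyer}, and (iii)
becomes \eqref{eq:emerson}. In general the theorem has consequences which make
no mention of cyclic homology. Call $f\in\KK(A,A')$ \emph{numerically trivial}
if $\Ind(g\circ f)=0$ for all $g\in\KK(A',A)$, and let $N(A,A')$ be the quotient
of $\KK(A,A')$ by these classes.

\begin{corollary}\label{cor:main}
Let $A$ and $A'$ be separable $C^*$-algebras with Poincar\'e duals.
\begin{enumerate}
\item For $f\in\KK(A,A)$, the zeta function
$\exp\sum_{n\ge1}\Ind(f^n)z^n/n$ is a quotient of two polynomials in
$1+z\Z[z]$.
\item $N(A,A')$ is free abelian of finite rank. In particular, so is the
quotient of $\K_0(A)$ by the kernel of the index pairing with $\K^0(A)$.
\item The algebra $N(A,A)\otimes\Q$ is semisimple.
\end{enumerate}
\end{corollary}

For high iterates, even duality can be dropped. Any two classes
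$\Delta\in\KK(A\otimes B,\C)$ and $\kappa\in\K_0(B\otimes A)$ define an
`integral operator' $T_\kappa\in\KK(A,A)$ with kernel $\kappa$. Its $n$th power
has a kernel $\kappa^{(n)}$; see \eqref{eq:T} and \eqref{eq:power}.

\begin{theorem}\label{thm:general}
Let $A$ and $B$ be any separable $C^*$-algebras and $\Delta$, $\kappa$ any
classes as above. For $\lambda\ne0$, the generalized $\lambda$-eigenspace of
$T_\kappa$ on $\HL_*(A)$ is finite-dimensional. Its graded dimension
$m(\lambda)$ vanishes except for finitely many $\lambda$, all of them algebraic
integers, and
\[
\langle\kappa^{(n)},\Delta\rangle=\sum_{\lambda\ne0}m(\lambda)\lambda^n
\qquad\text{for all sufficiently large }n.
\]
\end{theorem}

The usual derivation of a Lefschetz formula from duality works in any homology
theory compatible with tensor products. Cyclic theory is compatible with the
\emph{projective} tensor product $B\pot A$ of Banach algebras, while $\Deltah$
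lives on the $C^*$-algebra $B\otimes A$. The whole difficulty lies in this
difference. We prove that $\Deltah$ always lifts to $\K_0(B\pot A)$. The closest
earlier work is that of Brodzki, Mathai, Rosenberg and Szabo \cite{BMRS}, who
compare duality in $\KK$ and in $\HL$ in order to define Todd classes. Passing
from the first duality to the second calls for such a lift, and we know of no
earlier proof that it exists outside the bootstrap class.

The idea of the lifting is as follows. A projection in $B\otimes A$ is close to
a finite sum $x$ of elementary tensors. Then $x^2-x$ has small $C^*$-norm, but
its projective norm may be huge. Duality allows us to replace $\Deltah$ by a
chain of $n$ copies of itself, consecutive links being joined by $\Delta$. The
chain can be divided into a left and a right part at any of its $n$ links, and
each choice gives a projective norm. The error in a given link is large for only
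one of these norms, so it is small for their geometric mean once $n$ is large.
Finally, replacing $\Delta$ by matrix approximations makes all $n$ norms
equivalent. The device of sharing the cost of a cut among many links is adapted
from the proof of the area law for quantum spin chains by Arad, Kitaev, Landau
and Vazirani \cite{AKLV}.

Section~\ref{sec:classes} constructs the matrix approximations.
Section~\ref{sec:mean} introduces the geometric mean of norms and proves the
lifting theorem. Section~\ref{sec:lefschetz} combines it with Fredholm theory to
obtain the results above.

We have not been able to decide whether duality forces the Chern character to be
bijective, or forces the UCT. So formula \eqref{eq:emerson} itself remains open
in general, and we know no algebra with a Poincar\'e dual that fails the UCT.
Theorem~\ref{thm:general} does cover algebras for which the K\"unneth theorem is
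false; see Example~\ref{ex:final}.

\begin{note}
All $C^*$-algebras other than $\Bound(H)$ are separable and trivially graded. We
write $\otimes$, $\pot$ and $\odot$ for the minimal, the completed projective
and the algebraic tensor product, and $j\colon D\pot E\to D\otimes E$ for the
canonical homomorphism. Morphisms in $\KK$ have degree zero and are composed
like maps. Dualities of odd degree are included by suspending $B$.

If $y$ is an element of a Banach algebra with $\|y^2-y\|<1/4$, its spectrum
misses the line $\operatorname{Re}t=1/2$. We then write $\chi(y)$ for the
spectral idempotent of the half-plane $\operatorname{Re}t>1/2$. It depends
continuously on $y$ and is preserved by continuous homomorphisms.
\end{note}

\section{Fundamental classes}\label{sec:classes}

Fix $C^*$-algebras $A$ and $B$ and a class $\Delta\in\KK(A\otimes B,\C)$. A
\emph{kernel} is a class $\kappa\in\K_0(B\otimes A)=\KK(\C,B\otimes A)$. With
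$\sigma$ the flip, put
\begin{equation}\label{eq:T}
T_\kappa:=(\Delta\otimes1_A)\circ(1_A\otimes\kappa)\in\KK(A,A),\qquad
\langle\kappa,\Delta\rangle:=\Delta\circ\sigma\circ\kappa\in\Z.
\end{equation}

\begin{definition}[cf.\ \cite{EEK}]\label{def:duality}
$A$ and $B$ are \emph{Poincar\'e dual}, with fundamental classes $\Delta$ and
$\Deltah\in\K_0(B\otimes A)$, if
\[
T_{\Deltah}=1_A\qquad\text{and}\qquad
(1_B\otimes\Delta)\circ(\Deltah\otimes1_B)=1_B.
\]
\end{definition}

This relation is symmetric in $A$ and $B$. Writing
$(B\otimes A)^{\otimes n}=B\otimes(A\otimes B)^{\otimes(n-1)}\otimes A$, we
define the powers of any kernel by
\begin{equation}\label{eq:power}
\kappa^{(n)}:=(1_B\otimes\Delta^{\otimes(n-1)}\otimes1_A)\circ\kappa^{\otimes n}
=(1_B\otimes T_\kappa^{\,n-1})\circ\kappa.
\end{equation}
Since $T_{(1\otimes f)\circ\kappa}=f\circ T_\kappa$ for $f\in\KK(A,A)$, we have
$T_{\kappa^{(n)}}=T_\kappa^{\,n}$. In the case of duality,
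\begin{equation}\label{eq:idempotent}
\Deltah^{(n)}=\Deltah\qquad\text{for all }n\ge1.
\end{equation}

The following name is borrowed from Grothendieck \cite{Grothendieck}.

\begin{definition}
A \emph{Fredholm kernel} is a class in the image of
$j_*\colon\K_0(B\pot A)\to\K_0(B\otimes A)$.
\end{definition}

\begin{remark}\label{rem:KK}
We use two standard facts about $\KK$.
\begin{enumerate}
\item A homotopy invariant, $C^*$-stable and split exact functor from
$C^*$-algebras to an additive category extends uniquely to an additive functor
on $\KK$ \cite{Higson}.
\item Every morphism in $\KK$ is a product of classes of $*$-homomorphisms and
inverses of such classes \cite{Cuntz}. Hence a transformation between two
functors on $\KK$ is natural as soon as it is natural for $*$-homomorphisms.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:functor}
For every Banach algebra $E$, the functor $D\mapsto\K_0(E\pot D)$ on
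$C^*$-algebras extends to $\KK$. If $\kappa\in\K_0(B\otimes A)$ is a Fredholm
kernel, then so is $(g\otimes f)\circ\kappa$ for all $g\in\KK(B,B')$ and
$f\in\KK(A,A')$.
\end{lemma}

\begin{proof}
The canonical homomorphism $E\pot C([0,1],D)\to C([0,1],E\pot D)$ gives homotopy
invariance. The functor $E\pot-$ preserves split extensions, which gives split
exactness. The algebras $E\pot M_k(D)\cong M_k(E\pot D)$ embed isometrically in
$E\pot(D\otimes\Comp)$, because $M_k(D)$ is the range of a contractive
projection on $D\otimes\Comp$. Their union is dense, so continuity of $\K_0$
gives stability. Now Remark~\ref{rem:KK}(i) applies. By
Remark~\ref{rem:KK}(ii), $j_*$ is natural for $\KK$-morphisms in each variable,
and this is the second assertion.
\end{proof}

\begin{lemma}\label{lem:reduction}
Given $A,B,\Delta,\kappa$, there are $A',B',\Delta',\kappa'$ such that
\begin{enumerate}
\item $A'$ and $B'$ are unital and $A'\otimes B'$ is quasidiagonal;
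\item $\kappa'=[p]-[p']$ for projections $p,p'\in B'\otimes A'$;
\item if $\kappa'^{(n)}$ is a Fredholm kernel, then so is $\kappa^{(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ be the unitization of $C_0(\R^2)\otimes A$, and define $B'$ in the same
way. Cones are quasidiagonal \cite{Voiculescu}, and quasidiagonality passes to
subalgebras, unitizations and minimal tensor products \cite[Chapter 7]{BO}. This
gives (i). By Bott periodicity and split exactness there are $i_A\in\KK(A,A')$
and $r_A\in\KK(A',A)$ with $r_A\circ i_A=1_A$, and likewise for $B$. Put
$\kappa'=(i_B\otimes i_A)\circ\kappa$ and $\Delta'=\Delta\circ(r_A\otimes r_B)$.
Then $\kappa^{(n)}=(r_B\otimes r_A)\circ\kappa'^{(n)}$, so (iii) follows from
Lemma~\ref{lem:functor}. To obtain (ii) as well, replace $B'$ by the
$\KK$-equivalent algebra $M_k(B')$ for some large $k$.
\end{proof}

We next replace a $\K$-homology class by approximate matrix representations. For
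a single tensor factor this is a familiar use of quasidiagonality; compare
\cite{Dadarlat}. We abbreviate `completely positive and contractive' to c.p.c.

\begin{lemma}\label{lem:matrix}
Let $D$ be a unital quasidiagonal $C^*$-algebra and $\Delta\in\KK(D,\C)$. There
are matrix algebras $F_l$ and c.p.c.\ maps $\varphi_l^\pm\colon D\to F_l$,
$l\ge1$, with the following properties.
\begin{enumerate}
\item $\|\varphi_l^\pm(dd')-\varphi_l^\pm(d)\varphi_l^\pm(d')\|\to0$ as
$l\to\infty$, for all $d,d'\in D$.
\item Let $E$ be a $C^*$-algebra, $k\ge1$, and $P\in E\otimes D^{\otimes k}$ a
projection. For $s\in\{\pm\}^k$ put
$\Phi_l^s=\id_E\otimes\varphi_l^{s_1}\otimes\dots\otimes\varphi_l^{s_k}$, and
let $\sign(s)$ be the product of the signs $s_i$. Then
$\|\Phi_l^s(P)^2-\Phi_l^s(P)\|\to0$, and for all large $l$
\[
(1_E\otimes\Delta^{\otimes k})\circ[P]
=\sum_s\sign(s)\bigl[\chi(\Phi_l^s(P))\bigr]\quad\text{in }\K_0(E).
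\]
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\Delta$ by two $*$-homomorphisms $\pi_\pm\colon D\to\Bound(H)$ whose
difference takes values in $\Comp=\Comp(H)$, with $H$ separable \cite{Cuntz}.
After adding to both an infinite multiple of a faithful representation, we may
assume that $\pi_-$ is faithful and $\pi_-(D)\cap\Comp=0$. Every faithful unital
representation of $D$ without nonzero compact operators in its range is
quasidiagonal \cite[Theorem 7.2.5]{BO}. Applying this on $\pi_-(1)H$, and making
an arbitrary choice on its complement, we find finite-rank projections
$e_l\to1$ strongly with $\|[e_l,\pi_-(d)]\|\to0$ for all $d$. Then also
$\|[e_l,\pi_+(d)]\|\to0$. Put
\[
F_l=\Bound(e_lH),\qquad\varphi_l^\pm(d)=e_l\pi_\pm(d)e_l,\qquad
\psi_l(d)=(1-e_l)\pi_-(d)(1-e_l).
\]
Property (i) is clear.

Let $\mathcal E=\pi_-(D)+\Comp$ and let $\iota\colon\Comp\to\mathcal E$ be the
inclusion. Identifying $\Comp$ with $\C$ in $\KK$, we have
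$[\iota]\circ\Delta=[\pi_+]-[\pi_-]$ in $\KK(D,\mathcal E)$. Therefore
\begin{equation}\label{eq:expand}
(1_E\otimes[\iota]^{\otimes k})\circ(1_E\otimes\Delta^{\otimes k})\circ[P]
=\sum_s\sign(s)[P^s],
\end{equation}
where $P^s=(\id_E\otimes\pi_{s_1}\otimes\dots\otimes\pi_{s_k})(P)$.

The maps $\varphi_l^\pm+\psi_l\colon D\to\mathcal E$ are c.p.c.\ and converge
pointwise in norm to $\pi_\pm$. So $P^s$ is the norm limit of
\[
\bigl(\id_E\otimes(\varphi_l^{s_1}+\psi_l)\otimes\dots\otimes
(\varphi_l^{s_k}+\psi_l)\bigr)(P)=\sum_{J\subseteq\{1,\dots,k\}}P_l^{s,J}.
\]
Here $P_l^{s,J}$ is obtained by using $\psi_l$ in the positions $i\in J$ and
$\varphi_l^{s_i}$ in the others. For fixed $s$ and $l$ these elements are
self-adjoint and mutually orthogonal. Hence
$\|(P_l^{s,J})^2-P_l^{s,J}\|\to0$, and $[P^s]=\sum_J[\chi(P_l^{s,J})]$ for large
$l$. If $i\in J$, then $P_l^{s,J}$ does not depend on $s_i$. The terms with
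$J\ne\emptyset$ therefore cancel in \eqref{eq:expand}, which leaves those with
$P_l^{s,\emptyset}=\Phi_l^s(P)$.

This proves the formula in (ii) after applying $1_E\otimes[\iota]^{\otimes k}$.
That morphism has a left inverse in $\KK$, because the extension
$0\to\Comp\to\mathcal E\to\pi_-(D)\to0$ splits.
\end{proof}

\section{The mean norm}\label{sec:mean}

The purpose of this section is to prove the lifting theorem.

\begin{theorem}\label{thm:lifting}
For any $C^*$-algebras $A$ and $B$, any $\Delta\in\KK(A\otimes B,\C)$ and any
$\kappa\in\K_0(B\otimes A)$, the class $\kappa^{(n)}$ is a Fredholm kernel for
all sufficiently large $n$. In particular, if $A$ and $B$ are Poincar\'e dual,
then $\Deltah$ is a Fredholm kernel.
\end{theorem}

Our tool is an elementary case of the interpolation of several norms
\cite{Sparr}. We need nothing from that theory beyond the definition.

\begin{definition}
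Let $\|\cdot\|_1,\dots,\|\cdot\|_n$ be submultiplicative norms on a complex
algebra $R$, and put $g(w)=(\|w\|_1\cdots\|w\|_n)^{1/n}$. Their \emph{mean} is
\[
|w|:=\inf\bigl\{g(w_1)+\dots+g(w_k)\ :\ k\ge1,\ w=w_1+\dots+w_k\bigr\}.
\]
\end{definition}

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item The mean is a submultiplicative seminorm, and $|w|\le g(w)$.
\item A seminorm dominated by every $\|\cdot\|_i$ is dominated by the mean. If
the norms $\|\cdot\|_i$ are all equivalent, the mean is equivalent to them.
\item A linear map between two such algebras which is contractive for
$\|\cdot\|_i$ for each $i$ is contractive for the means.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g$ is absolutely homogeneous and $g(ww')\le g(w)g(w')$. Adding and
multiplying decompositions gives (i). A seminorm dominated by every
$\|\cdot\|_i$ is dominated by $g$, hence by $|\cdot|$ by the triangle
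inequality. If the norms are equivalent, this applies to a small multiple of
$\|\cdot\|_1$, while $g$ is at most a multiple of $\|\cdot\|_1$. This proves
(ii). A map as in (iii) does not increase $g$, and it takes decompositions to
decompositions.
\end{proof}

Let $A$ and $B$ be unital and $n\ge2$. Consider the algebra
\[
R=B_1\odot A_1\odot B_2\odot A_2\odot\dots\odot B_n\odot A_n,
\]
where the $A_i$ and $B_i$ are copies of $A$ and $B$. We call $B_i\odot A_i$ the
$i$th \emph{link}. Cutting through it gives an embedding
\begin{equation}\label{eq:cut}
R\subseteq(B_1\otimes A_1\otimes\dots\otimes B_i)\pot
(A_i\otimes\dots\otimes B_n\otimes A_n),
\end{equation}
with the minimal $C^*$-norm inside each pair of parentheses. Let $\|\cdot\|_i$
be the resulting submultiplicative norm on $R$, and $|\cdot|$ the mean of these
$n$ norms. Each of them dominates the $C^*$-norm $\|\cdot\|$ of
$(B\otimes A)^{\otimes n}$, and hence so does $|\cdot|$.

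For $z\in B\odot A$ let $z_{[i]}\in R$ be the copy of $z$ in the $i$th link,
with units in all other positions. If $h\ne i$, then $z_{[i]}$ lies entirely on
one side of the $h$th cut, so $\|z_{[i]}\|_h=\|z\|$. Moreover
$\|z_{[i]}\|_i\le\|z\|_\pi$. This gives the basic estimate
\begin{equation}\label{eq:basic}
|z_{[i]}|\le\|z\|^{1-1/n}\,\|z\|_\pi^{1/n}.
\end{equation}

\begin{lemma}\label{lem:upstairs}
Let $x,x'\in B\odot A$ be self-adjoint. Suppose that $x^2-x$ and $x'^2-x'$ have
$C^*$-norm at most $1/8$ and projective norm at most $r$, and that $2^n>8r$. Let
$P=p_1\otimes\dots\otimes p_n$ with each $p_i\in\{\chi(x),\chi(x')\}$. Then
there is $w\in R$ with
\[
|w^2-w|<\tfrac18\qquad\text{and}\qquad\|w-P\|<\tfrac1{20}.
\]
\end{lemma}

\begin{proof}
Let $y_i$ be $x_{[i]}$ or $x'_{[i]}$, according to the choice of $p_i$. By
\eqref{eq:basic},
\[
|y_i^2-y_i|\le\tfrac18(8r)^{1/n}<\tfrac14.
\]
So the idempotents $\chi(y_i)$ exist in the completion $\overline R$ of
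$(R,|\cdot|)$. They commute because the $y_i$ do. Their product $Q$ is an
idempotent, and the contractive homomorphism
$\overline R\to(B\otimes A)^{\otimes n}$ maps it to $P$. Any $w\in R$
sufficiently close to $Q$ will do.
\end{proof}

Suppose now that $D=A\otimes B$ is quasidiagonal, and take $F_l$ and
$\varphi_l^\pm$ from Lemma~\ref{lem:matrix}. For $s\in\{\pm\}^{n-1}$, applying
$\varphi_l^{s_i}$ to $A_i\otimes B_{i+1}$ for $1\le i\le n-1$ defines a c.p.c.\
map
\[
\Phi_l^s\colon(B\otimes A)^{\otimes n}\to B\otimes F_l^{\otimes(n-1)}\otimes A.
\]
Up to the order of the factors, this is the map in Lemma~\ref{lem:matrix}(ii)
for $E=B_1\otimes A_n$.

\begin{lemma}\label{lem:downstairs}
Let $P$ be as in Lemma~\ref{lem:upstairs}. For every $s$ and all large $l$, the
class $[\chi(\Phi_l^s(P))]\in\K_0(B\otimes A)$ is a Fredholm kernel.
\end{lemma}

\begin{proof}
Write $\Phi_l=\Phi_l^s$. It maps $R$ into
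$S_l=B\odot F_l^{\otimes(n-1)}\odot A$. For $1\le i\le n$ let $\|\cdot\|_i$ be
the norm on $S_l$ given by
\[
S_l\subseteq\bigl(B\otimes F_l^{\otimes(i-1)}\bigr)\pot
\bigl(F_l^{\otimes(n-i)}\otimes A\bigr),
\]
and let $|\cdot|$ be the mean. We make three observations.

First, $S_l$ is a matrix algebra $M_N(B\odot A)$, and each $\|\cdot\|_i$ is
equivalent to the maximum of the projective norms of the matrix entries. The
constants depend on $l$, but they will play no role. By
Lemma~\ref{lem:mean}(ii), the completion of $(S_l,|\cdot|)$ is $M_N(B\pot A)$,
with an equivalent submultiplicative norm.

Secondly, with respect to the cut \eqref{eq:cut}, the map $\Phi_l$ is a tensor
product of two c.p.c.\ maps, since no pair $A_h\otimes B_{h+1}$ is separated by
the cut. So $\Phi_l$ is contractive for each $\|\cdot\|_i$, and hence for
$|\cdot|$ by Lemma~\ref{lem:mean}(iii).

Thirdly, $|\Phi_l(yy')-\Phi_l(y)\Phi_l(y')|\to0$ for all $y,y'\in R$. It
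suffices to check this when $y$ and $y'$ are elementary tensors. The difference
is then a telescoping sum of $n-1$ tensors
$b\otimes c_1\otimes\dots\otimes c_{n-1}\otimes a$ with $c_h\in F_l$. In each of
them one factor tends to zero by Lemma~\ref{lem:matrix}(i), and the others stay
bounded. On such a tensor every $\|\cdot\|_i$ equals the product of the norms of
the factors, so the claim follows.

Now take $w$ from Lemma~\ref{lem:upstairs}. By the second and third
observations,
\[
|\Phi_l(w)^2-\Phi_l(w)|\le|\Phi_l(w)^2-\Phi_l(w^2)|+|w^2-w|<\tfrac14
\]
for large $l$. By the first, $\chi(\Phi_l(w))$ is an idempotent in
$M_N(B\pot A)$.

It remains to identify its class in $\K_0(B\otimes A)$. We have
$\|\Phi_l(P)\|\le1$ and $\|\Phi_l(w)-\Phi_l(P)\|<1/20$. So every $y$ on the
segment between $\Phi_l(P)$ and $\Phi_l(w)$ satisfies
\[
\|y^2-y\|\le\|\Phi_l(P)^2-\Phi_l(P)\|+\tfrac3{20}+\tfrac1{400},
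\]
which is less than $1/4$ for large $l$. Applying $\chi$ along the segment
connects the image of $\chi(\Phi_l(w))$ to $\chi(\Phi_l(P))$ through idempotents
of $M_N(B\otimes A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
By Lemma~\ref{lem:reduction} we may assume that $A$ and $B$ are unital, that
$A\otimes B$ is quasidiagonal, and that $\kappa=[p]-[p']$ with
$p,p'\in B\otimes A$. Choose self-adjoint $x,x'\in B\odot A$ within $1/16$ of
$p$ and $p'$. Then $\|x^2-x\|\le1/8$ and $\|\chi(x)-p\|\le1/8$, and similarly
for $x'$. Hence $\kappa=[\chi(x)]-[\chi(x')]$. Let $r\ge1$ bound the projective
norms of $x^2-x$ and $x'^2-x'$, and let $n$ be any integer with $2^n>8r$.

The class $\kappa^{\otimes n}$ is a signed sum of classes $[P]$ with $P$ as in
Lemma~\ref{lem:upstairs}. By \eqref{eq:power} and Lemma~\ref{lem:matrix}(ii),
$\kappa^{(n)}$ is a signed sum of the classes $[\chi(\Phi_l^s(P))]$ for any
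large $l$. These are Fredholm kernels by Lemma~\ref{lem:downstairs}. The last
assertion follows from \eqref{eq:idempotent}.
\end{proof}

The next consequence is not needed for the Lefschetz formula. It shows that, in
the presence of duality, $\K$-theory does not distinguish the two tensor
products.

\begin{corollary}
If $A$ and $B$ are Poincar\'e dual, then
$j_*\colon\K_*(B\pot D)\to\K_*(B\otimes D)$ is an isomorphism for every
$C^*$-algebra $D$.
\end{corollary}

\begin{proof}
The cone extension of $D$ has a bounded linear splitting, so it stays exact
under $B\pot-$. Hence it suffices to treat $\K_0$. Choose $u\in\K_0(B\pot A)$
with $j_*u=\Deltah$. For $z\in\K_0(B\otimes D)$ put
$T_z=(\Delta\otimes1_D)\circ(1_A\otimes z)\in\KK(A,D)$, and use
Lemma~\ref{lem:functor} to define $\Psi(z)=(T_z)_*u\in\K_0(B\pot D)$. Then
$j_*\Psi(z)=(1_B\otimes T_z)\circ\Deltah=z$ by Definition~\ref{def:duality}.

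Conversely, let $y\in\K_0(B\pot D)$. Map the exterior product $u\times y$ to
$\K_0(B\pot(A\otimes B)\pot D)$ and apply $\Delta$ to the middle factor. This
gives $c\in\K_0(B\pot D)$. By Remark~\ref{rem:KK}(ii), exterior products and the
maps $j_*$ are natural for $\KK$-morphisms. So we may compute $c$ after passing
to $B\pot(A\otimes B\otimes D)$. There $u\times y$ becomes
$(1_A\otimes j_*y)_*u$, whence $c=\Psi(j_*y)$. We may equally pass to
$(B\otimes A\otimes B)\pot D$. There $u\times y$ becomes
$(\Deltah\otimes1_B)_*y$, whence $c=y$.
\end{proof}

\section{The Lefschetz theorem}\label{sec:lefschetz}

Local cyclic homology was constructed by Puschnigg \cite{PuDiffeotopy}. Its
products are treated in \cite{PuProducts} and its bivariant Chern character in
\cite{PuExcision}; see \cite[Chapters 2 and 4--7]{Meyer} for an account of the
whole theory. We use only the following properties.

\begin{remark}\label{rem:HL}
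\begin{enumerate}
\item The theory takes values in the local homotopy category $\Der$. This is a
$\C$-linear category whose objects are inductive systems $X=(X_i)$ of
$\Z/2$-graded complexes of Banach spaces. For a single Banach complex $V$,
\[
\Hom_\Der(V,X)=\varinjlim\,[V,X_i],
\]
where $[\,,\,]$ denotes homotopy classes of bounded chain maps. The homology of
$X$ is $H_*(X)=\varinjlim H_*(X_i)$. The category is symmetric monoidal, with
$X\otimes Y=(X_i\pot Y_h)_{i,h}$, unit $\C$, and the graded flip $\sigma$.
\item There is a functor $C$ from Banach algebras to $\Der$, with $C(\C)=\C$,
such that $\HL_*(D)=H_*(C(D))$ and $\HL_0(D,E)=\Hom_\Der(C(D),C(E))$. The group
$\HL_1(D,E)$ is obtained by shifting the grading. By the Eilenberg--Zilber
theorem there are natural isomorphisms
\[
\mu\colon C(D)\otimes C(E)\to C(D\pot E)
\]
in $\Der$ which are associative, commutative and unital.
\item On $C^*$-algebras, $C$ is homotopy invariant, $C^*$-stable and split
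exact. It thus extends to an additive functor $C\colon\KK\to\Der$, the bivariant
Chern character. There is a Chern character $\ch\colon\K_0(E)\to\HL_0(E)$,
natural for Banach algebras $E$, which agrees with $C$ on $\KK(\C,E)$ when $E$
is a $C^*$-algebra.
\end{enumerate}
\end{remark}

For $C^*$-algebras $D$ and $E$ put
\[
\nu:=C(j)\circ\mu\colon C(D)\otimes C(E)\to C(D\otimes E).
\]
These morphisms are associative, commutative and unital, and they are natural
for $\KK$-morphisms by Remark~\ref{rem:KK}(ii). They are not claimed to be
invertible. Given $A$, $B$ and $\Delta$, we set
\[
X=C(A),\qquad Y=C(B),\qquad v=C(\Delta)\circ\nu\colon X\otimes Y\to\C.
\]
For $u\colon\C\to Y\otimes X$ we define, as in \eqref{eq:T},
\[
T_u=(v\otimes1_X)\circ(1_X\otimes u)\colon X\to X,\qquad
\langle u,v\rangle=v\circ\sigma\circ u\in\C.
\]
We say that $u$ \emph{represents} a kernel $\kappa$ if $\nu\circ u=C(\kappa)$.

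\begin{lemma}\label{lem:represent}
Every Fredholm kernel is represented by some $u$. If $u$ represents $\kappa$,
then $T_u=C(T_\kappa)$ and $\langle u,v\rangle=\langle\kappa,\Delta\rangle$, and
$(1\otimes C(f))\circ u$ represents $(1\otimes f)\circ\kappa$ for every
$f\in\KK(A,A)$.
\end{lemma}

\begin{proof}
If $\kappa=j_*\tilde\kappa$, take $u=\mu^{-1}\circ\ch(\tilde\kappa)$. Suppose
that $u$ represents $\kappa$. Naturality and associativity of $\nu$ give
\begin{align*}
C(T_\kappa)
&=C(\Delta\otimes1_A)\circ\nu\circ(1_X\otimes C(\kappa))\\
&=C(\Delta\otimes1_A)\circ\nu\circ(1_X\otimes\nu)\circ(1_X\otimes u)\\
&=C(\Delta\otimes1_A)\circ\nu\circ(\nu\otimes1_X)\circ(1_X\otimes u)=T_u.
\end{align*}
Commutativity gives
$\langle\kappa,\Delta\rangle=C(\Delta)\circ C(\sigma)\circ\nu\circ u
=v\circ\sigma\circ u$. The last assertion is naturality of $\nu$.
\end{proof}

The following proposition combines the Hopf trace formula with Grothendieck's
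trace formula for a product of two nuclear operators. We write $\sdim$ for the
graded dimension, and a subscript $\lambda$ denotes the generalized eigenspace
$\bigcup_k\ker(T-\lambda)^k$ of the operator $T$ in question.

\begin{proposition}\label{prop:trace}
Let $u,u'\colon\C\to Y\otimes X$ be morphisms in $\Der$.
\begin{enumerate}
\item The generalized eigenspaces of $T_{u'}T_u$ on $H_*(X)$ satisfy
\[
\sum_{\lambda\ne0}|\lambda|\dim H_*(X)_\lambda<\infty,\qquad
\bigl\langle(1\otimes T_{u'})\circ u,\,v\bigr\rangle
=\sum_{\lambda\ne0}\lambda\,\sdim H_*(X)_\lambda.
\]
\item If $T_u=1_X$, then $X$ is isomorphic in $\Der$ to a finite-dimensional
complex with zero differential.
\end{enumerate}
\end{proposition}

\begin{proof}
By Remark~\ref{rem:HL}(i) there are members $V$ of the system $X$ and $W$ of the
system $Y$, with canonical morphisms $\iota\colon V\to X$ and
$\iota_W\colon W\to Y$, such that $u$ and $u'$ come from even cycles
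\[
u_0=\sum_k y_k\otimes x_k,\qquad u_0'=\sum_l y_l'\otimes x_l'
\]
in $W\pot V$. We may take $x_k$ and $y_k$ homogeneous of the same parity, with
$\|x_k\|=\|y_k\|$ and $\sum_k\|x_k\|^2<\infty$, and likewise for $u'_0$. The
morphism $v\circ(\iota\otimes\iota_W)$ is the class of a bounded chain map
$v_0\colon V\pot W\to\C$. Put
\[
s=(v\otimes1_V)\circ(1_X\otimes\iota_W\otimes1_V)\circ(1_X\otimes u_0)
\colon X\to V.
\]
Then $T_u=\iota s$, and $s\iota$ is the class of the compact chain map
\[
t\colon V\to V,\qquad t(x)=\sum_k v_0(x\otimes y_k)\,x_k.
\]
Define $s'$ and $t'$ from $u_0'$ in the same way.

(i) With $q=s'\iota s$ we have $T_{u'}T_u=\iota q$ and $[t't]=q\iota$. Hence
$\iota$ induces an isomorphism $H_*(V)_\lambda\cong H_*(X)_\lambda$ for every
$\lambda\ne0$. The Riesz projection of $t't$ at $\lambda$ is a chain map. It
splits $V$ into the finite-dimensional subcomplex $V_\lambda$ and a subcomplex
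on which $t't-\lambda$ is invertible. So $H_*(V)_\lambda=H_*(V_\lambda)$, and
\begin{equation}\label{eq:hopf}
\dim H_*(X)_\lambda\le\dim V_\lambda,\qquad
\sdim H_*(X)_\lambda=\sdim V_\lambda.
\end{equation}

Grade $\ell^2$ by the parities $\deg x_k$, and define even bounded operators
\[
a\colon V\to\ell^2,\quad a(x)=\bigl(v_0(x\otimes y_k)\bigr)_k,\qquad
b\colon\ell^2\to V,\quad b(\xi)=\sum_k\xi_kx_k.
\]
Then $t=ba$, and similarly $t'=b'a'$. The operator $t't=(b'a'b)a$ has the same
nonzero eigenvalues as $(ab')(a'b)$, with the same multiplicities in each
parity. The matrices of $a'b$ and $ab'$ have entries $v_0(x_k\otimes y'_l)$ and
$v_0(x'_l\otimes y_k)$, both bounded by $\|v_0\|\,\|x_k\|\,\|x'_l\|$. So they
are Hilbert--Schmidt, and their product is of trace class. By Weyl's inequality,
$\sum_{\lambda\ne0}|\lambda|\dim V_\lambda<\infty$. By Lidskii's theorem,
\begin{align*}
\sum_{\lambda\ne0}\lambda\,\sdim V_\lambda
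&=\sum_{k,l}(-1)^{\deg x_k}\,v_0(x_k\otimes y'_l)\,v_0(x'_l\otimes y_k)\\
&=\sum_k(-1)^{\deg x_k}\,v_0(t'x_k\otimes y_k)
=v_0\bigl(\sigma(1\otimes t')u_0\bigr).
\end{align*}
Since $T_{u'}\iota=\iota[t']$, the right-hand side is
$\langle(1\otimes T_{u'})\circ u,v\rangle$. Together with \eqref{eq:hopf} this
proves (i).

(ii) Now $\iota s=1_X$, so $t(1-t)$ is null-homotopic. Let $V=V'\oplus V''$ be
the Riesz decomposition of $t$ at $1$, with $V'$ finite-dimensional and $1-t$
invertible on $V''$. Then $t$ is null-homotopic on $V''$. So $1_X=\iota[t]s$
factors through $V'$, which is homotopy equivalent to its homology $H_*(V')$.
Thus $X$ is a retract of $H_*(V')$ in $\Der$. By Remark~\ref{rem:HL}(i) the
corresponding idempotent is an even linear map of $H_*(V')$, and $X$ is
isomorphic to its range.
\end{proof}

We can now assemble the proofs of the results in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
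By Theorem~\ref{thm:lifting} and Lemma~\ref{lem:represent}, some $u$ represents
$\Deltah$, and $T_u=1_X$. By Proposition~\ref{prop:trace}(ii), $\HL_*(A)$ is
finite-dimensional, and $X$ is isomorphic in $\Der$ to $\HL_*(A)$ with zero
differential. This proves (i). By Remark~\ref{rem:HL}(i) it also proves the
second isomorphism in (ii), and it gives
\[
H_*(C(D)\otimes X)=\HL_*(D)\otimes\HL_*(A).
\]

For the first isomorphism in (ii) it is therefore enough to invert
$\nu\colon C(D)\otimes X\to C(D\otimes A)$. Let $\omega$ be the composite
\begin{multline*}
C(D\otimes A)\xrightarrow{1\otimes u}C(D\otimes A)\otimes Y\otimes X\\
\xrightarrow{\nu\otimes1}C(D\otimes A\otimes B)\otimes X
\xrightarrow{C(1\otimes\Delta)\otimes1}C(D)\otimes X.
\end{multline*}
As in Lemma~\ref{lem:represent}, associativity and naturality of $\nu$ give
$\omega\circ\nu=1\otimes T_u$ and $\nu\circ\omega=C(1_D\otimes T_{\Deltah})$.
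Both are identities.

For (iii), put $u'=(1\otimes C(f))\circ u$. By Lemma~\ref{lem:represent},
$T_{u'}=C(f)$ and
\[
\bigl\langle(1\otimes T_{u'})\circ u,\,v\bigr\rangle
=\bigl\langle(1\otimes f)\circ\Deltah,\,\Delta\bigr\rangle=\Ind(f).
\]
By Proposition~\ref{prop:trace}(i), this is the graded trace of $T_{u'}T_u=C(f)$
on $\HL_*(A)$.
\end{proof}

For Theorem~\ref{thm:general} we use two classical facts about a power series
with integer coefficients and positive radius of convergence. If it extends
meromorphically to a disc of radius greater than one, it is rational (Borel
\cite{Borel}). If it is rational, the reciprocals of its poles are algebraic
integers (Fatou \cite{Fatou}).

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:lifting} and Lemma~\ref{lem:represent} there are $k\ge1$ and
a morphism $u$ representing $\kappa^{(k)}$. Put $T=C(T_\kappa)$, so that
$T_u=T^k$. For $n\ge2k$ let $u'=(1\otimes T^{n-2k})\circ u$. Then
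$T_{u'}=T^{n-k}$ and $T_{u'}T_u=T^n$, and $(1\otimes T_{u'})\circ u$ represents
$\kappa^{(n)}$.

By Proposition~\ref{prop:trace}(i), the generalized eigenspace of $T^n$ on
$\HL_*(A)$ at any $\xi\ne0$ is finite-dimensional. It is $T$-invariant, and so
it is the direct sum of the generalized eigenspaces of $T$ at the $n$th roots of
$\xi$. Hence these are finite-dimensional, and the proposition gives
\[
\sum_{\lambda\ne0}|m(\lambda)|\,|\lambda|^{2k}<\infty,\qquad
\langle\kappa^{(n)},\Delta\rangle=\sum_{\lambda\ne0}m(\lambda)\lambda^n
\quad(n\ge2k).
\]
It follows that, for small $z$,
\[
\sum_{n\ge2k}\langle\kappa^{(n)},\Delta\rangle z^n
=\sum_{\lambda\ne0}m(\lambda)\frac{(\lambda z)^{2k}}{1-\lambda z}.
\]
The left side has integer coefficients. The right side is meromorphic on $\C$,
with a pole at $1/\lambda$ exactly when $m(\lambda)\ne0$. By Borel's theorem
there are only finitely many such $\lambda$, and by Fatou's theorem they are
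algebraic integers.
\end{proof}

We do not know whether the formula in Theorem~\ref{thm:general} holds for every
$n\ge1$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Let $m(\lambda)$ be the graded multiplicity of $\lambda\ne0$ as an
eigenvalue of $f_*$ on $\HL_*(A)$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:powers}
\Ind(f^n)=\sum_{\lambda\ne0}m(\lambda)\lambda^n\qquad(n\ge1),
\end{equation}
so the zeta function is $\prod_\lambda(1-\lambda z)^{-m(\lambda)}$. The numbers
\eqref{eq:powers} are integers. By Fatou's theorem, every $\lambda$ with
$m(\lambda)\ne0$ is an algebraic integer. The sequences $(\lambda^n)_n$ are
linearly independent, so $m$ is constant on Galois orbits. Grouping the factors
by orbits gives the claim.

(ii) Choose $g_1,\dots,g_r\in\KK(A',A)$ such that the maps $(g_i)_*$ have the
same complex span in the finite-dimensional space $\Hom(\HL_*(A'),\HL_*(A))$ as
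all the maps $g_*$ with $g\in\KK(A',A)$. By Theorem~\ref{thm:main}(iii), $f$ is
numerically trivial if and only if $\Ind(g_i\circ f)=0$ for all $i$. So
$N(A,A')$ embeds in $\Z^r$. The quotient of $\K_0(A)$ in the statement is
$N(\C,A)$.

(iii) We follow the idea of Jannsen \cite{Jannsen}. Since $\Ind$ is a trace, the
numerically trivial classes form a two-sided ideal, and $N(A,A)\otimes\Q$ is a
finite-dimensional algebra by (ii). Suppose that the image of $f\in\KK(A,A)$
lies in its radical, and let $g\in\KK(A,A)$. Then $g\circ f$ is nilpotent in
$N(A,A)$, so $\Ind((g\circ f)^n)=0$ for large $n$. By \eqref{eq:powers}, applied
to $g\circ f$, all the multiplicities $m(\lambda)$ of $g\circ f$ vanish. Hence
$\Ind(g\circ f)=0$, and $f$ is numerically trivial.
\end{proof}

We close with two situations in which the hypotheses of \eqref{eq:emerson} are
not available.

\begin{example}\label{ex:final}
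Let $G$ be a finite group, and let $D$ and $D'$ be $G$-$C^*$-algebras which are
Poincar\'e dual in $\KK^G$. For $C^*$-algebras $E$ and $E'$ with trivial action,
the Green--Julg theorem and its dual give isomorphisms
\begin{multline*}
\KK((D\rtimes G)\otimes E,E')\cong\KK^G(D\otimes E,E')\\
\cong\KK^G(E,D'\otimes E')\cong\KK(E,(D'\rtimes G)\otimes E'),
\end{multline*}
compatible with composition and exterior products. So the noncommutative
orbifold $D\rtimes G$ has a Poincar\'e dual, just as in \cite[\S1]{EEK}. It is
not known whether crossed products by finite groups preserve the UCT; for
nuclear algebras this question is equivalent to the UCT problem \cite{STW}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} apply to $D\rtimes G$
regardless.

Next let $\Gamma=\mathrm{SL}(3,\Z)$, and let $A=B=C^*(\Gamma)$ be the full group
$C^*$-algebra. Let $\kappa\in\K_0(B\otimes A)$ be the class of the image of the
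Kazhdan projection under $\gamma\mapsto\gamma\otimes\gamma$. For
finite-dimensional irreducible unitary representations $\pi$ and $\rho$,
\[
\langle\kappa,[\pi\otimes\bar\rho]\rangle=\dim\Hom_\Gamma(\rho,\pi).
\]
There are infinitely many such representations, so this matrix has infinite
rank. Hence no nonzero multiple of $\kappa$ is a finite sum of exterior
products, and the K\"unneth theorem fails even rationally. The same matrix shows
that $\K_0(A)$ has infinite rank modulo the kernel of the index pairing, so $A$
has no Poincar\'e dual by Corollary~\ref{cor:main}(ii).

Theorem~\ref{thm:general} still applies. If $\pi_1,\dots,\pi_k$ are inequivalent
and $\Delta=\sum_{h,i}M_{hi}[\pi_h\otimes\bar\pi_i]$ for an integer matrix $M$,
the formula above gives $\langle\kappa^{(n)},\Delta\rangle=\trace(M^n)$
directly. The theorem says that these integers satisfy a linear recurrence for
\emph{every} class $\Delta\in\K^0(C^*(\Gamma)\otimes C^*(\Gamma))$.
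\end{example}

\end{document}
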